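\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\harm}{\mathscr{H}}
\newcommand{\Hdiv}{H_{\mathrm{div},0}}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{\large A short proof of uniqueness for box-simple magnetizations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnetic potential does not determine a general magnetization. Baratchart, Gerhards, Kegeles and Menzel showed that it does determine a magnetization that is piecewise constant on finitely many axis-parallel boxes. We prove their theorem in a few lines. Differentiating the potential once in each coordinate direction gives the potential of finitely many dipoles at corners of the boxes, and this cannot vanish on an open set. The argument needs no induction and no boundary value problem. Independently, we shorten the proof of the same authors' description of the invisible $L^2$-fields on a Lipschitz open set.
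\end{abstract}

\section{Introduction}

Many different magnetizations of a body produce the same potential outside it. An inversion of magnetic data therefore has to be restricted to a class of models, and one would like to know whether two members of that class can share a potential. The class most familiar from computations consists of the \emph{box-simple} fields, which are piecewise constant on finitely many boxes with edges parallel to the axes.

For this class the question was settled by Baratchart, Gerhards, Kegeles and Menzel \cite[Thm.~4.3]{BGKM}: a nonzero box-simple field is never invisible. Their proof subtracts a translate from the field, glues two harmonic functions across a slab, and uses Liouville's theorem to split off an invisible slice. This is repeated in all $d$ directions until a single box remains. Both the separation of the pieces of a slice and the final contradiction are drawn from their null-space theorem \cite[Thm.~3.3]{BGKM}, which is proved with layer potentials on Lipschitz boundaries.

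The closest other work known to us is that of Artemev, Parnovski and Polterovich \cite{APP}, who proved uniqueness for box-simple sources in electrostatics and elasticity. They attach signed weights to the corners of the boxes and show, by removing boxes one at a time, that the weights determine the source. They then recover the weights from the growth of integrals against harmonic exponentials, peeling off one convex hull after another. A remark at the end of \cite[Sec.~2.3]{APP} treats vector sources with gradients of these exponentials, so their method also adapts to magnetizations. The corner weights that we use are theirs, up to sign. Sums over corners also appear in the classical formulas for the field of a prism \cite{NPB}. In the plane, it is well known that differentiating the Cauchy transform of a polygon twice gives a rational function with poles at the vertices; see \cite{Davis,PS}.

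In Section~\ref{sec:simple} we prove the uniqueness theorem of \cite{BGKM} by applying $\partial_1\cdots\partial_d$ to the potential. The result is a finite sum of dipole potentials whose moments are the corner weights. That such a sum determines its dipoles is a standard fact, recalled in \cite[Ex.~4.2]{BGKM}, and we include its short proof. What we add is this direct reduction of boxes to dipoles. It replaces the slicing and the null-space theorem of \cite{BGKM}, as well as the exponentials and both inductions of \cite{APP}. The only tools are differentiation of a convolution and the identity theorem for real-analytic functions. The conclusion is also somewhat stronger, since the data may be given on any nonempty open set.

Section~\ref{sec:harm} concerns the other principal result of \cite{BGKM}, the null-space theorem itself. We prove its first identity directly and without layer potentials. The second identity is stated in terms of layer potentials, and for it we follow \cite{BGKM}. Nothing in Section~\ref{sec:simple} depends on Section~\ref{sec:harm}. Notation is fixed in Section~\ref{sec:aux}.

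\section{Notation and auxiliary results}\label{sec:aux}

Throughout, $d\geq3$, and fields that agree almost everywhere are identified. As in \cite{BGKM}, we write $A^c=\Rd\setminus\overline A$, and $\chi_A$ is the characteristic function of $A$.

\paragraph{Potentials.}
With $\sigma_d$ the area of the unit sphere, let
\[
N(x)=-\frac{1}{(d-2)\sigma_d|x|^{d-2}},\qquad\text{so that}\qquad
\nabla N(x)=\frac{x}{\sigma_d|x|^d},\quad \Delta N=\delta_0 .
\]
Our $N$ is the negative of the kernel in \cite{BGKM}, which has no effect on invisibility. The \emph{magnetic potential} of a compactly supported field $\f\in L^2(\Rd;\Rd)$ is the locally integrable function
\[
P(\f)(x)=\int_{\Rd}\nabla N(x-y)\cdot\f(y)\,dy,
\qquad\text{that is,}\qquad P(\f)=\sum_{j=1}^d(\partial_jN)*f_j .
\]
We call $\f$ \emph{invisible} in an open set if $P(\f)$ vanishes there. A field given on a bounded open set $\Omega$ is extended by zero. Writing $N_x(y)=N(x-y)$, we then have
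\begin{equation}\label{eq:pair}
P(\f)(x)=-\langle\f,\nabla N_x\rangle_{L^2(\Omega;\Rd)}\qquad(x\in\Omega^c).
\end{equation}

\paragraph{Function spaces.}
For an open set $G$, let $\harm(G)$ consist of the harmonic functions on $G$ that have square integrable gradient and, if $G$ is unbounded, tend to zero at infinity. Then $N_x\in\harm(G)$ for every $x\in G^c$.

For a bounded Lipschitz open set $\Omega$, let $\Hdiv(\Omega)$ be the $L^2$-closure of the smooth divergence-free fields with compact support in $\Omega$. Its orthogonal complement is $\nabla H^1(\Omega)$ \cite[Ch.~I, Thm.~1.4]{Temam}. By Weyl's lemma, a gradient is orthogonal to the closed space $\nabla H_0^1(\Omega)$ exactly when it is the gradient of a harmonic function. This gives the orthogonal \emph{Helmholtz--Hodge decomposition}
\begin{equation}\label{eq:hodge}
L^2(\Omega;\Rd)=\nabla H^1_0(\Omega)\oplus\nabla\harm(\Omega)\oplus\Hdiv(\Omega).
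\end{equation}
In Section~\ref{sec:simple} it serves only to name the \emph{harmonic component} of a field, which is its orthogonal projection onto $\nabla\harm(\Omega)$.

\section{Simple vector fields}\label{sec:simple}

A \emph{box} is a product of $d$ bounded intervals. A field is \emph{box-simple} if it is a finite sum $\sum_i\mathbf v_i\chi_{Q_i}$ with boxes $Q_i$ and vectors $\mathbf v_i\in\Rd$. The boxes may touch or overlap. The following theorem contains both assertions of \cite[Thm.~4.3]{BGKM}.

\begin{thm}\label{thm:main}
Let $\f$ be a nonzero box-simple vector field.
\begin{enumerate}
\item[(i)] There is no nonempty open set in which $\f$ is invisible. In particular, $P(\f)$ is not identically zero on $(\supp\f)^c$.
\item[(ii)] If $\Omega$ is a bounded Lipschitz open set containing $\supp\f$, then the harmonic component of $\f$ in $\Omega$ is nonzero.
\end{enumerate}
\end{thm}

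\begin{proof}
Let $E=(0,\infty)^d$ and $D=\partial_1\cdots\partial_d$, so that $D\chi_{p+E}=\delta_p$ in the sense of distributions. Multiplying out the identities $\chi_{(a_j,b_j]}=\chi_{(a_j,\infty)}-\chi_{(b_j,\infty)}$ writes the characteristic function of a box as a signed sum of the functions $\chi_{p+E}$, with $p$ running over its corners. After collecting terms we get
\begin{equation}\label{eq:orthant}
\f=\sum_{p\in V}\m_p\,\chi_{p+E}\quad\text{a.e.},
\qquad\text{and hence}\qquad
D\f=\sum_{p\in V}\m_p\,\delta_p ,
\end{equation}
with a finite set $V$ and nonzero vectors $\m_p$. The set $V$ is nonempty because $\f\neq0$. Since $\f$ has compact support, $D$ passes through the convolution:
\begin{equation}\label{eq:dipoles}
DP(\f)=\sum_{j=1}^d(\partial_jN)*Df_j=w,
\qquad\text{where}\quad
w(x)=\sum_{p\in V}\frac{\m_p\cdot(x-p)}{\sigma_d|x-p|^d}.
\end{equation}

The function $w$ is real-analytic on the connected set $\Rd\setminus V$. It is not identically zero there, because for $p\in V$ and $t\downarrow0$,
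\[
w(p+t\m_p)=\sigma_d^{-1}|\m_p|^{2-d}\,t^{1-d}+O(1)\longrightarrow\infty .
\]
By the identity theorem, $w$ does not vanish on any nonempty open set. By \eqref{eq:dipoles}, neither does $P(\f)$. This proves (i).

For (ii), use (i) to choose $x\in\Omega^c$ with $P(\f)(x)\neq0$. By \eqref{eq:pair}, $\f$ is not orthogonal to $\nabla N_x\in\nabla\harm(\Omega)$, so its projection onto $\nabla\harm(\Omega)$ is nonzero.
\end{proof}

Uniqueness of the reconstruction \cite[Cor.~4.5]{BGKM} follows. It is enough to know one Cartesian component of the magnetic field on an open set.

\begin{cor}\label{cor:unique}
Let $\f,\g$ be box-simple and let $U\subset\Rd$ be open and nonempty. If $P(\f)=P(\g)$ in $U$, or if $\partial_jP(\f)=\partial_jP(\g)$ in $U$ for some $j$, then $\f=\g$.
\end{cor}

\begin{proof}
The field $\f-\g$ is box-simple, and either hypothesis gives $DP(\f-\g)=0$ in $U$. The preceding proof shows that this is impossible if $\f-\g\neq0$.
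\end{proof}

\begin{rem}
The proof identifies $\f$ explicitly. The analytic continuation $w$ of $DP(\f)$ is singular exactly on $V$. For a unit vector $\mathbf e$ we have $\m_p\cdot\mathbf e=\lim_{t\downarrow0}\sigma_dt^{d-1}w(p+t\mathbf e)$, and \eqref{eq:orthant} then gives $\f$.
\end{rem}

\begin{rem}
The shape of the pieces enters only through \eqref{eq:orthant}. The same proof applies to parallelepipeds with edges parallel to a fixed basis $b_1,\dots,b_d$. One takes for $E$ the cone generated by the basis and for $D$ the product of the derivatives along the $b_j$, so that $D\chi_E=|\det(b_1,\dots,b_d)|\,\delta_0$. Some restriction on the shape is necessary, as the invisible fields on triangular prisms and on balls in \cite[Ex.~4.1 and 4.2]{BGKM} show.
\end{rem}

\section{Harmonic gradients}\label{sec:harm}

We now turn to \cite[Thm.~3.3]{BGKM}. Let $\Omega$ be a bounded Lipschitz open set and $\Theta$ a union of connected components of $\Omega^c$. Then $\partial\Theta$ is a union of components of $\partial\Omega$, and $\Theta^c$ is a Lipschitz open set with boundary $\partial\Theta$ that contains $\Omega$. Functions on $\partial\Omega\setminus\partial\Theta$ are extended by zero to $\partial\Omega$.

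\paragraph{Layer potentials.}
The second identity below requires some further notation. Let $(\cdot,\cdot)$ be the pairing of $H^{-1/2}(\partial\Omega)$ with $H^{1/2}(\partial\Omega)$, and let $\RR_{\partial\Omega}$ be the span of the functions $\chi_{\partial\omega}$, where $\omega$ is a component of $\Omega$. For $\varphi\in\harm(\Omega)$, the outer normal derivative $\partial_\nu\varphi\in H^{-1/2}(\partial\Omega)$ is defined by $(\partial_\nu\varphi,v)=\langle\nabla\varphi,\nabla v\rangle$ for $v\in H^1(\Omega)$. The single layer potential of $k\in H^{-1/2}(\partial\Omega)$ is $Sk(x)=(k,N_x)$, and $K^\star$ is the adjoint of the boundary double layer operator, whose kernel is $\nabla N(y-x)\cdot\nu(y)$. We use the following classical facts \cite{McLean,FMM}.
\begin{enumerate}
\item[(a)] The function $Sk$ belongs to $H^1_{\mathrm{loc}}(\Rd)$, is harmonic off $\partial\Omega$, and tends to zero at infinity. Its trace defines a symmetric isomorphism $S_{\partial\Omega}\colon H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)$.
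\item[(b)] The Neumann problem $\varphi\in\harm(\Omega)$, $\partial_\nu\varphi=k$ is solvable if and only if $(k,c)=0$ for all $c\in\RR_{\partial\Omega}$. In that case $\nabla\varphi$ is unique, and a solution is $S(-\frac12I+K^\star)^{-1}k$, where any preimage of $k$ may be taken.
\end{enumerate}
The operator $-\frac12I+K^\star$ in (b), which also appears in \cite{BGKM}, corresponds to our choice of sign for $N$.

\begin{thm}\label{thm:null}
The space $\mathscr N$ of fields in $L^2(\Omega;\Rd)$ that are invisible in $\Theta$ is
\[
\mathscr N=\big(\nabla\harm(\Theta^c)|_\Omega\big)^\perp
=\nabla H_0^1(\Omega)\oplus\Hdiv(\Omega)\oplus\nabla\mathscr I_\Theta .
\]
Here $\mathscr I_\Theta$ consists of the restrictions to $\Omega$ of the functions $S(-\frac12I+K^\star)^{-1}S_{\partial\Omega}^{-1}g$, where $g\in H^{1/2}(\partial\Omega\setminus\partial\Theta)$ satisfies $(S_{\partial\Omega}^{-1}c,g)=0$ for all $c\in\RR_{\partial\Omega}$.
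\end{thm}

\begin{proof}
\emph{First identity.} Put $G=\Theta^c$. Since $N_x\in\harm(G)$ for $x\in\Theta$, formula \eqref{eq:pair} shows that a field orthogonal to $\nabla\harm(G)|_\Omega$ is invisible in $\Theta$.

For the converse we use the classical fact that $\nabla P(\f)$ is the orthogonal projection of $\f$ onto gradients in $\Rd$. Indeed, $u=P(\f)$ satisfies
\[
\widehat u(\xi)=-\frac{i\,\xi\cdot\widehat\f(\xi)}{|\xi|^2},\qquad
\widehat{\nabla u}(\xi)=\frac{\xi\,\big(\xi\cdot\widehat\f(\xi)\big)}{|\xi|^2}.
\]
As $\widehat\f\in L^2\cap L^\infty$ and $d\geq3$, we get $u\in H^1(\Rd)$. The Fourier transform of $\f-\nabla u$ is orthogonal to $\xi$, while that of any square integrable gradient is parallel to $\xi$. By Plancherel's theorem, $\f-\nabla u$ is orthogonal to every such gradient.

Suppose now that $u=0$ in $\Theta$. Then $u$ vanishes a.e.\ outside the Lipschitz open set $G$, so $u\in H_0^1(G)$ \cite[Thm.~5.29]{AF}. Given $h\in\harm(G)$, extend it across the compact Lipschitz boundary $\partial G$ to a function $\tilde h\in H^1_{\mathrm{loc}}(\Rd)$ with square integrable gradient. Then
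\[
\langle\f,\nabla h\rangle_{L^2(\Omega;\Rd)}
=\langle\nabla u,\nabla\tilde h\rangle_{L^2(\Rd;\Rd)}
=\langle\nabla u,\nabla h\rangle_{L^2(G;\Rd)}=0,
\]
because $h$ is harmonic in $G$ and $u$ is an $H^1$-limit of test functions in $G$.

\emph{Second identity.} By \eqref{eq:pair} and \eqref{eq:hodge}, $\mathscr N$ contains $\nabla H_0^1(\Omega)\oplus\Hdiv(\Omega)$. It remains to find the $\varphi\in\harm(\Omega)$ with $\nabla\varphi\in\mathscr N$. By \eqref{eq:pair} and the definition of $\partial_\nu\varphi$, we have $P(\nabla\varphi)=-S\partial_\nu\varphi$ in $\Omega^c$. By (a) and the weak maximum principle, this function vanishes in $\Theta$ exactly when $g=S_{\partial\Omega}\partial_\nu\varphi$ vanishes on $\partial\Theta$. The invisible harmonic gradients thus come from the solutions of
\[
\partial_\nu\varphi=S_{\partial\Omega}^{-1}g,\qquad g\in H^{1/2}(\partial\Omega\setminus\partial\Theta).
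\]
By (b) and the symmetry of $S_{\partial\Omega}$, they form the space $\nabla\mathscr I_\Theta$.
\end{proof}

\section{Conclusion}

Uniqueness for box-simple magnetizations reduces to uniqueness for finitely many dipoles. The operator $\partial_1\cdots\partial_d$ commutes with taking the potential, and it sends a box-simple field to finitely many dipoles from which the field can be read off. The theory of Lipschitz domains is needed only for the separate task of describing all invisible fields. Within that description, layer potentials are needed only for the explicit parametrization.

\end{document}
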